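\documentclass{amsart}
\usepackage{amssymb,amsmath,cite}

\newcommand{\vA}{\mathbf A}\newcommand{\vE}{\mathbf E}\newcommand{\vF}{\mathbf F}
\newcommand{\vH}{\mathbf H}\newcommand{\vO}{\mathbf O}\newcommand{\vQ}{\mathbf Q}
\newcommand{\vU}{\mathbf U}\newcommand{\vV}{\mathbf V}\newcommand{\vW}{\mathbf W}
\newcommand{\vX}{\mathbf X}\newcommand{\vY}{\mathbf Y}
\newcommand{\dE}{\overleftarrow{\mathbf E}}
\newcommand{\ap}{^{\mathrm{ap}}}\newcommand{\gr}{^{\mathrm{gr}}}
\newcommand{\om}{\omega}\newcommand{\al}{\mathsf a}
\DeclareMathOperator{\con}{con}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\numberwithin{equation}{section}

\begin{document}

\title{Cross varieties of block groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

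\begin{abstract}
We classify, modulo group theory, the Cross varieties of block groups. This class contains all monoids with commuting idempotents and all $\mathcal J$-trivial monoids, and no aperiodicity is assumed. For nilpotent subgroups we list all almost Cross varieties. Besides the known ones there are, up to duality, two infinite series, one of which consists of finitely generated limit varieties.
\end{abstract}

\keywords{Monoid, block group, commuting idempotents, Cross variety, limit variety}
\subjclass[2020]{20M07, 20E10}
\maketitle

\section{Introduction}

A \emph{Cross variety} is a variety of algebras that has a finite identity basis, is generated by a finite algebra, and is \emph{small}, that is, has finitely many subvarieties. Every finite group generates a Cross variety~\cite{OP}, whereas a finite monoid need not. Each non-Cross variety contains a minimal one, called \emph{almost Cross}, and the usual way to describe the Cross varieties in a class is to list these obstructions.

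For aperiodic monoids this has been done in four steps. Building on Jackson's examples~\cite{Jackson}, Lee~\cite{Lee13} found the three almost Cross varieties $\mathbf L$, $\mathbf M$, $\mathbf N$ with central idempotents. Gusev~\cite{Gusev} proved that for commuting idempotents there are nine: these three, $\mathbf J$, $\mathbf K$, $\mathbf P$ and their duals. Gusev, Lee and Zhang~\cite{GLZ} showed that a variety of $\mathcal J$-trivial monoids is Cross exactly when it excludes 14 varieties, the nine among them. Finally, Gusev~\cite{Gusev26} obtained a list of 22 for all aperiodic monoids. Groups are absent from these results for a reason: there are continuum many almost Cross varieties of groups~\cite{Kozh}. Beyond the aperiodic case one can only ask for a description modulo groups.

We give such a description, removing aperiodicity from the theorems of~\cite{Gusev} and~\cite{GLZ}. A monoid is a \emph{block group} if no two distinct idempotents in it are $\mathcal R$- or $\mathcal L$-related. Monoids with commuting idempotents and $\mathcal J$-trivial monoids are block groups. One might expect a periodic variety to be Cross as soon as its largest aperiodic subvariety and its largest group subvariety are. This fails already for commuting idempotents and groups of exponent~2. For block groups we determine exactly what else is needed (Theorem~\ref{main}):
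\begin{itemize}
\item two new series $\vX_m$ and $\vY_{m,p}$ and their duals must be excluded;
\item certain subgroups of relatively free groups must satisfy a finiteness condition.
\end{itemize}
The last condition is automatic for nilpotent or metabelian groups, but can fail when the groups generate the same variety as $GL_2(3)$. The varieties $\vY_{m,p}$ are finitely generated \emph{limit} varieties, i.e., minimal non-finitely based ones. We know of no earlier explicit limit varieties of monoids that are neither aperiodic nor varieties of groups. The theorem of~\cite{GLZ} is used in our proof. Varieties containing non-trivial left or right zero semigroups are not treated, so our result does not include that of~\cite{Gusev26}.

Section~\ref{s:prelim} collects preliminaries. The two kinds of obstructions are introduced in Sections~\ref{s:XY} and~\ref{s:T}. Sections~\ref{s:O}--\ref{s:sort} show, in three cases, that there are no others. The main result is stated and proved in Section~\ref{s:main}.

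\section{Preliminaries}\label{s:prelim}

\subsection{Words, identities and stable sets}

The set of letters of a word $w$ is $\con(w)$. A letter is \emph{simple} in $w$ if it occurs once and \emph{multiple} if it occurs more often. If $w=w_0t_1w_1\cdots t_mw_m$, where $t_1,\dots,t_m$ are all the simple letters, then the $w_i$ are the \emph{blocks} of $w$. To \emph{restrict} a word or an identity to a set $A$ is to erase all other letters; we write $w|_A$. A word is an \emph{isoterm} for a variety if it is not a side of a non-trivial identity of that variety. The dual of $\vV$ is $\overleftarrow\vV$. We put
\[
\al_k=t_1y\,t_2z\,t_3y\,t_4z\cdots\qquad(k\ge2\text{ simple letters}).
\]

A variety is \emph{degenerate} if $xy$ is not an isoterm for it; it is then commutative or completely regular. The sides of an identity of a non-degenerate variety have the same multiple letters, and the same simple letters in the same order, so their blocks correspond.

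A set $L$ of words is \emph{stable} for $\vV$ if no identity of $\vV$ has exactly one side in $L$. This holds if and only if $\vV$ contains the variety $\langle L\rangle$ generated by the syntactic monoid of $L$. This way of defining varieties follows O.~Sapir~\cite{Sapir21,Sapir23}.

\begin{lemma}\label{chain}
If a finitely based, locally finite variety has no infinite chain of subvarieties, then all its subvarieties are Cross.
\end{lemma}

\begin{proof}
The two chain conditions show that each subvariety $\vW$ is finitely based and is generated by its free algebra of some finite rank $r$. Every proper subvariety of $\vW$ identifies two elements of this finite algebra, so $\vW$ has finitely many maximal subvarieties. K\"onig's lemma now shows that $\vW$ is small.
\end{proof}

\subsection{The aperiodic part and the group part}

A non-periodic variety contains the almost Cross variety $\mathbf{Com}$ of commutative monoids~\cite{Head}. Until Section~\ref{s:main} all varieties are periodic. We fix $n\ge2$ such that $x^n\approx x^{2n}$ holds and write $x^\om$ for $x^n$. For an integer $c$, the symbol $x^{\om+c}$ denotes $x^k$ with $k\ge n$ and $k\equiv c\pmod n$. Reading $x^{-1}$ as $x^{\om-1}$, we treat group words as monoid words. The \emph{aperiodic part} $\vV\ap$ and the \emph{group part} $\vV\gr$ are defined within $\vV$ by $x^\om\approx x^{\om+1}$ and by $x^\om\approx1$. The next claim is immediate.

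\begin{observation}\label{lift}
Let $L$ be closed under replacing a factor $w^\om$ by $w^{\om+1}$ and conversely. If $L$ is not stable for $\vV\ap$, then it is not stable for $\vV$.\qed
\end{observation}

\begin{observation}\label{exp}
Let $s,s'$ be words over $\{x,y,z\}$ with the same content, in which $y$ and $z$ occur at most once, and which end with $x^\om$ if they contain $x$. Choose $c\ge0$ so that $x$ occurs equally often modulo $n$ in $s$ and $s'x^c$, with $c=0$ if $x$ is absent. If $z_1,\dots,z_k\in\con(s)$, then $s\prod t_iz_i^{a_i}\approx s'\prod t_iz_i^{b_i}$ implies $s\prod t_iz_i^{\om+d}\approx s'x^c\prod t_iz_i^{\om+d}$ for every $d$.
\end{observation}

\begin{proof}
Restrict the identity to the $t_i$ and one other letter, and apply the result to the right side. Doing so for each letter gives $s\prod t_iz_i^{a_i}\approx s'x^c\prod t_iz_i^{a_i}$. Now substitute $t_i\mapsto t_iz_i^{\om+d-a_i}$.
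\end{proof}

\subsection{Block groups}

A variety consists of block groups if and only if its aperiodic part does. A completely regular variety of block groups is a group variety or the join of one with the variety of semilattices. Together with~\cite{Head}, this shows that a variety of block groups with Cross group part has finitely many degenerate subvarieties, all of them Cross.

Let $\vO$ be defined by $xtyzxy\approx xtyzyx$ and $xtxyzy\approx xtyxzy$. In $\vO$ a non-first occurrence of a letter commutes with an adjacent occurrence of any multiple letter. Hence $(xy)^\om\approx x^\om y^\om$, and the idempotents $x^\om y^\om$, $y^\om x^\om$ are $\mathcal L$-related. In a block group from $\vO$ they are therefore equal, and then $x^{\om+a}$ commutes with $y^{\om+b}$. We also need the identities
\begin{align}
xyx&\approx xyx^{\om+1},\label{one}\\
(xy)^\om&\approx(yx)^\om.\label{two}
\end{align}

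\begin{lemma}\label{dich}
If a non-degenerate variety excludes $\mathbf M$ and $\mathbf N$, then it or its dual either lies in $\vO$ or satisfies~\eqref{one}.
\end{lemma}

\begin{proof}
We argue as in~\cite[Section~5]{Gusev}. If $xyx$ is an isoterm, the variety or its dual lies in $\vO$ by~\cite[Fact~3.1]{Sapir15}. Otherwise, up to duality, $xyx\approx x^ayx^b$ holds with $b\ge2$. If $a+b>2$, then $x^2\approx x^{\om+2}$, and~\eqref{one} follows. If not, we have $xyx\approx yx^2$, which implies the duals of the identities of $\vO$.
\end{proof}

\begin{lemma}\label{groups}
Let a variety $\vV$ of block groups satisfy~\eqref{one}. Then it satisfies~\eqref{two}. In the free monoid of $\vV$ the idempotent $w^\om$ depends only on $A=\con(w)$. Denote it by $e_A$. It commutes with the letters of $A$, and $G(A)=e_AA^*$ is the free group of $\vV\gr$ on $A$. If $\vV\gr$ is locally finite, so is $\vV$.
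\end{lemma}

\begin{proof}
If $a=aba$, then $a=aba^{\om+1}=a^{\om+1}$. The element $a=(xy)^\om x=x(yx)^\om$ is regular, so $(xy)^\om\mathrel{\mathcal R}a^\om\mathrel{\mathcal L}(yx)^\om$, which gives~\eqref{two}.

By~\eqref{two}, $w^\om$ equals the $\om$-power of any cyclic shift of $w$. It therefore commutes with each $x\in A$, and $w^\om x$ is invertible relative to $w^\om$. So $w^\om A^*$ is a group with identity $w^\om$. If $\con(w')=A$ too, then $w^\om=w^\om w'^\om=w'^\om$. The group $G(A)$ lies in $\vV$ and maps onto the free group of $\vV\gr$, hence is free.

For the last claim use induction on $|A|$. A word over $A$ is a product of minimal factors of content $A$ and a remainder, and all of these take finitely many values. If there are many factors, two are equal. By~\eqref{one} the word then lies in the finite group $G(A)$.
\end{proof}

We identify elements of $G(A)$ with group words over $A$, and abbreviate $A\cup\{x\}$ to $Ax$.

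\subsection{The varieties $\vE$, $\vF$ and $\vQ$}

These are finitely generated aperiodic varieties with commuting idempotents, denoted as in~\cite{Gusev}. They are non-degenerate, and an identity with corresponding blocks holds
\begin{itemize}
\item in $\vE$ iff the first occurrences of each letter lie in corresponding blocks;
\item in $\vF$ iff this is so for the first and for the second occurrences;
\item in $\vQ$ iff corresponding blocks have equal contents.
\end{itemize}
See~\cite[Propositions~4.2 and~6.9]{GV} and~\cite[Lemma~5.1]{Lee14}. The following lemma extends the exclusion lemmas of~\cite[Section~2]{Gusev}.

\begin{lemma}\label{EFQ}
A non-degenerate variety contains $\vE$, $\dE$, $\vF$ or $\vQ$ if and only if it violates, respectively,
\begin{align}
yx^\om&\approx x^\om yx^\om,\tag{r}\label{r}\\
x^\om y&\approx x^\om yx^\om,\tag{l}\label{l}\\
xyx^\om&\approx x^{\om+1}yx^\om,\tag{f}\label{f}\\
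x^\om yzx^\om&\approx x^\om yx^\om zx^\om.\tag{q}\label{q}
\end{align}
\end{lemma}

\begin{proof}
Each of the four varieties violates the corresponding identity. An identity failing in $\vE$ restricts to $tx^b\approx x^ctx^d$ with $c\ge1$. Substituting $x\mapsto x^\om$ and multiplying by $x^\om$ on the right gives~\eqref{r}. The case of $\dE$ is dual. Note that~\eqref{r} implies~\eqref{f}. An identity holding in $\vE$ but not in $\vF$ yields $xtx^\om\approx x^ctx^{\om+d}$ with $c\ge2$, and $n$ applications of this give~\eqref{f}. If $x$ occurs in just one of two corresponding blocks, keep $x$ and the simple letters around them, adding a new one at an end if necessary. Substituting $x\mapsto x^\om$ and multiplying by $x^\om$ on both sides gives~\eqref{q}.
\end{proof}

\subsection{Varieties with Cross aperiodic part}

Let $\vA$ be an aperiodic Cross variety. The exclusion of known almost Cross varieties has the following consequences.
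\begin{itemize}
\item[(A1)] If $\vA\subseteq\vO$, then for some $k$ one of the occurrences of $x$ in $xt_1x\cdots t_kx$ can be squared~\cite[Lemma~4.4]{Lee14}.
\item[(A2)] If $\vF\vee\vQ\subseteq\vA$, then $\vA$ satisfies, for some $k$, the identity $\delta_k$ obtained from $yz\al_k\approx zy\al_k$ by writing $y^\om,z^\om$ for $y,z$ in $\al_k$~\cite[Proposition~3.1, Lemma~3.3]{Gusev}.
\item[(A3)] If $\vA$ satisfies $xyx\approx xyx^2$ and contains $\vF\vee\dE$, then it satisfies $xzyxty\approx xzxyxty$~\cite[Lemma~4.1]{Gusev21} and $xzy^2x\approx xzy(yx)^2$~\cite[Lemma~4.3]{GS}.
\item[(A4)] The set $x^+zyy^+x^+$ or its mirror image is not stable for $\vA$. Otherwise $\vA$ would contain the limit variety of~\cite{ZL}, by~\cite[Corollary~3.6, Theorem~4.3]{Sapir21}.
\end{itemize}

\begin{lemma}\label{excl}
Let $\vV$ be a non-degenerate variety of block groups such that $\vV\ap$ is Cross.
\begin{itemize}
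\item[(a)] If $\vV\subseteq\vO$, there is $k$ such that an occurrence of $x$ with at least $k$ others on each side can be replaced by $x^{\om+1}$.
\item[(b)] If $\vF\vee\vQ\subseteq\vV$, then $\vV$ satisfies some $\delta_k$.
\item[(c)] If $\vV$ satisfies~\eqref{one} and contains $\vE\vee\dE$, then either $\vV$ satisfies
\begin{align}
xzyxty&\approx xzx^\om yxty,\label{three}\\
xzy^{\om+1}x&\approx xzx^\om y^{\om+1}x,\label{four}
\end{align}
or $\vV$ satisfies~\eqref{f} and $\overleftarrow\vV$ satisfies~\eqref{one}, \eqref{three} and~\eqref{four}.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply (A1) and Observation~\ref{lift} to the $\vV$-class of $xt_1x\cdots t_kx$. It must contain a word with a factor $x^\om$. Inserting another $x^\om$ into that block does not change the value of this word, so the same is true of $xt_1x\cdots t_kx$.

(b) By (A2) the set $yz\,t_1y^+t_2z^+\cdots$ is not stable for $\vV$. As $\vF\vee\vQ\subseteq\vV$, an identity can lead out of it only by transposing the first two letters. Apply Observation~\ref{exp}.

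(c) Suppose that~\eqref{f} fails. By (A3) the set $xzyx^+ty^+$ is not stable. Since $\vF\vee\dE\subseteq\vV$, we get $xzyx^aty^b\approx xzx^iyx^jty^c$ with $a,b,i\ge1$. The right side is unchanged by $z\mapsto zx^\om$, hence so is the left. Adjusting $a$ and $b$ by a substitution for $t$ gives~\eqref{three}.

Likewise we get $x^azy^bx^c\approx x^{a'}zw$, where $a=1$ and some $x$ precedes some $y$ in $w\in\{x,y\}^*$. If~\eqref{f} holds, then the hypotheses are self-dual, and (A4) gives such an identity, up to duality, with some $a\ge1$. Substitute $z\mapsto zy^{\om+1-b}$ and multiply by $x^{\om+1-c}$ on the right. On the right side, the part after $z$ now contains $yx$ twice. By~\eqref{one} it lies in $G(\{x,y\})$ and absorbs $x^\om$. So $x^azy^{\om+1}x$ is unchanged by $z\mapsto zx^\om$, and~\eqref{four} follows, using~\eqref{f} if $a>1$. Finally, \eqref{f} and~\eqref{four} imply~\eqref{three}.
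\end{proof}

\section{The varieties $\vX_m$ and $\vY_{m,p}$}\label{s:XY}

For a word $g$ in new letters, $k\ge2$ and $c\in\mathbb Z_n$, consider the identities
\begin{align*}
\sigma_k(g):&\quad g^\om ygzg^\om\al_k\approx g^{\om+1}zg^{\om-1}yg^{\om+1}\al_k,\\
\tau_c:&\quad x^{\om+c}yx^\om t_1yt_2x\approx x^\om yx^{\om+c}t_1yt_2x.
\end{align*}
Write $\sigma_k$ for $\sigma_k(x)$. Clearly $\sigma_k(g)$ implies $\sigma_{k+1}(g)$ and $yz\al_k\approx zy\al_k$. Modulo~\eqref{one}, the identity $yz\al_3\approx zy\al_3$ implies $\tau_1$: substitute $y\mapsto x^{\om+1}$, $z\mapsto y$, $t_1\mapsto x^{\om-1}$ and multiply by $x^\om$ on the left.

Let $m\ge1$ be square-free and let $p$ be a prime divisor of $m$. Define
\begin{align*}
\Omega_{k,m}&=\{x^ayx^bzx^c\mid a+b+c\ge2,\ \gcd(b,m)=1\}\cdot t_1y^+t_2z^+t_3y^+\cdots,\\
\Lambda_p&=\{x^ayx^b\mid a+b\ge2,\ p\text{ divides }a\}\cdot t_1y^+t_2x^+,
\end{align*}
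where the words of $\Omega_{k,m}$ have $k$ simple letters, and put
\[
\vX_m=\vF\vee\vQ\vee\bigvee_{k\ge2}\langle\Omega_{k,m}\rangle,\qquad
\vY_{m,p}=\vF\vee\vQ\vee\langle\Omega_{4,m}\rangle\vee\langle\Lambda_p\rangle .
\]
The varieties $\vX_m$ are modelled on the variety $\mathbf P$ of~\cite{Gusev}, and $\vX_1$ is aperiodic. Let $\theta_r$ be the identity $\sigma_4(x_0^px_1\cdots x_r)$ multiplied on the right by $h_1x_1\cdots h_rx_r$.

\begin{lemma}\label{ids}
Let $m$ divide $n$. The varieties $\langle\Omega_{k,m}\rangle$ and $\langle\Lambda_p\rangle$ satisfy~\eqref{one}, \eqref{three} and $x^{\om+1}y^{\om+1}\approx y^{\om+1}x^{\om+1}$. The first satisfies $\sigma_{k+1}$, $\sigma_3(x^p)$ and all $\theta_r$. The second satisfies $\sigma_4$ and $\tau_p$.
\end{lemma}

\begin{proof}
We apply one of these identities to a word $w$ of the given set, under a substitution $\phi$. All of them hold in $\vF\vee\vQ$. So it suffices to follow the order of $y,z$ in the initial block and the exponents $a,b$ modulo $m$. The first three identities insert, erase or permute $n$th and $(n+1)$th powers. These are powers of one letter, so nothing changes. The identity $\tau_p$ can change $a$ only by a multiple of $p$ modulo $n$.

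Consider $\sigma_l(g)$ with $l\ge3$. The modified factor lies in one block. Nothing changes unless $\phi(y)$ and $\phi(z)$ are non-empty and one of them contains a first occurrence of $y$ or $z$. In that case its next occurrence is to the right of $t_1$, and since $l\ge3$, both words are factors of blocks to the right of $t_1$.

For $w\in\Omega_{k,m}$ this forces $\{\phi(y),\phi(z)\}=\{y,z\}$. Then $l\le k$, and $b$ is congruent to $\pm$ the length of $\phi(g)$. For $\sigma_3(x^p)$ this makes $b$ divisible by $p$, which is impossible. The same applies to $\theta_r$, because $\phi(x_1),\dots,\phi(x_r)$ are powers of $x$ occurring after $t_1$, hence empty. For $w\in\Lambda_p$ and $l=4$ we would find $x$ between two non-first occurrences of $y$, which is impossible too.
\end{proof}

Let $\vV$ satisfy~\eqref{one} and contain $\vF\vee\vQ$. Let $D$ be the set of all $c\in\mathbb Z_n$ such that $\tau_c$ holds in $\vV$, and define $D_0$ in the same way with the suffix $t_2x$ removed. Then $D_0\subseteq D$ are subgroups of $\mathbb Z_n$. Multiplying by $x^\om$ and using Observation~\ref{exp}, we see that
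\begin{equation}\label{shift}
\parbox{0.85\textwidth}{in a word $x^ayx^bt_1y^it_2x^j$ with $a+b\ge2$ and $i\ge1$, an identity of $\vV$ can change $a$ only by an element of $D$, and only by an element of $D_0$ if $j=0$.}
\end{equation}

\begin{lemma}\label{S}
Let $\vV$ satisfy~\eqref{one} and~\eqref{three} and contain $\vF\vee\vQ$. If $\vV$ excludes all $\vX_m$ and $\vY_{m,p}$, then
\begin{equation}
\vV\text{ satisfies either }\sigma_4,\text{ or both }\tau_1\text{ and some }\sigma_k.\tag{S}\label{cS}
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the product of the primes dividing the index of $D_0$. We claim that $\Omega_{k,m}$ is stable if $\sigma_k$ fails. Let $w\in\Omega_{k,m}$ and let $w\approx w'$ hold in $\vV$. By~\eqref{shift}, the numbers of $x$'s before the first $y$ and before the first $z$ change only by elements of $D_0$. If the order of $y,z$ is kept, then $w'\in\Omega_{k,m}$. Otherwise insert $x^\om$ at both ends of the initial blocks and, by~\eqref{three}, between $y$ and $z$. Restore both numbers in $w'$ by the identities defining $D_0$. Observation~\ref{exp} then gives $\sigma_k(x^{\om+b})$. As $b$ generates $\mathbb Z_n/D_0$, a substitution for $x$ and the same identities yield $\sigma_k$. The claim is proved.

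Thus $\vX_m\subseteq\vV$ if all $\sigma_k$ fail. If $\sigma_4$ and $\tau_1$ fail, take a prime $p$ dividing the index of $D$. Then $p$ divides $m$ and $\Lambda_p$ is stable by~\eqref{shift}, so $\vY_{m,p}\subseteq\vV$.
\end{proof}

\begin{proposition}\label{nonCross}
The variety $\vX_m$ is not small. The variety $\vY_{m,p}$ is finitely generated but not finitely based.
\end{proposition}

\begin{proof}
The join of $\langle\Omega_{j,m}\rangle$ for $j\le k$ satisfies $\sigma_{k+1}$ and violates $\sigma_k$. This proves the first claim.

The variety $\vY=\vY_{m,p}$ is finitely generated because its two sets are regular languages. Take $n=m$. Stability of $\Lambda_p$ gives $D\subseteq p\mathbb Z_m$. If $d\in D_0$, stability of $\Omega_{4,m}$ shows that all numbers $1+id$ are coprime to $m$, so $D_0=0$.

Suppose that $\vY$ has a basis of identities in at most $N$ letters, and let $r>N+2$. By Lemma~\ref{ids}, $\theta_r$ holds in $\vY$. Its derivation has a step $w=\phi(s)\to w'=\phi(s')$ such that the first $y$ precedes the first $z$ in $w$ but not in $w'$. Here $s\approx s'$ is an identity of $\vY$ in at most $N+2$ letters. Let $c_j$ be the number of $x_j$'s between the first $y$ and the first $z$ in $w$. By~\eqref{shift}, $c_0\equiv p\pmod m$ and $c_j\equiv1\pmod p$ for $j\ge1$.

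Choose $j\ge1$ so that no letter of $s$ is mapped to a non-empty power of $x_j$. The block of $w$ after $h_j$ is a power of $x_j$, so it comes from the images of simple letters of $s$. Erase this block from those images. Then erase all $h_i$ and all $x_i$ with $i\ne0,j$, and substitute $x_0\mapsto x^\alpha$, $x_j\mapsto x^\beta$, where $\alpha,\beta\ge1$ and $\alpha c_0+\beta c_j\equiv1\pmod m$. We obtain an identity of $\vY$ with exactly one side in $\Omega_{4,m}$, a contradiction.
\end{proof}

\section{The subgroup $T(\vV)$}\label{s:T}

In this section $\vV$ is a variety of block groups that satisfies~\eqref{one}, contains $\vF\vee\dE$, and has Cross group part.

Let $\Phi$ be the free group of $\vV\gr$ on the union of two disjoint countable alphabets $X_0,X_1$. Let $\zeta$ be its centre and $\Phi_1$ the subgroup generated by $X_1$. An endomorphism of $\Phi$ is \emph{admissible} if it preserves $\Phi_1$. A subgroup is \emph{biverbal} if it is preserved by all admissible endomorphisms. Thus biverbal subgroups describe laws of pairs consisting of a group and a subgroup. The subgroup $\zeta$ is biverbal.

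For $g\in\Phi$ choose a finite set $A$ containing its letters, and put $B=A\cap X_1$. Let $T(\vV)$ be the set of all $g$ such that $\vV$ satisfies
\begin{equation}\label{T}
ge_A\,y\,e_A\,t\,e_{By}\approx e_A\,y\,h\,t\,r\quad\text{for some }h\in G(A),\ r\in G(By).
\end{equation}
The choice of $A$ is immaterial. Substituting for $t$, we see that such $g$ maps the set $e_Ay\,G(A)\,t\,G(By)$ into itself. So $T(\vV)$ is a subgroup, and it is clearly biverbal. We call $\vV$ \emph{tame} if
\begin{itemize}
\item $T(\vV)$ is finitely generated as a biverbal subgroup, and
\item only finitely many biverbal subgroups lie between $T(\vV)$ and $T(\vV)\zeta$.
\end{itemize}
For a group variety $\vH\subseteq\vV$, let $\vV[\vH]$ be defined within $\vV$ by the identities $ge_{\con(g)}\approx e_{\con(g)}$, where $g$ runs over the laws of $\vH$. This is the largest subvariety of $\vV$ with group part $\vH$, and it contains $\vV\ap$.

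\begin{lemma}\label{split}
For $T=T(\vV)$ we have $T=(T\cap\zeta)(T\cap\Phi_1)$. If all $\vV[\vH]$ are tame, then $T(\vW)$ takes finitely many values for $\vF\vee\dE\subseteq\vW\subseteq\vV$.
\end{lemma}

\begin{proof}
In groups, \eqref{T} reads $gyt=yhtr$. Putting $t=1$ shows that $r$ is central, and putting $y=1$ gives $g=hr_0$, where $r_0$ is $r$ with $y$ erased. Hence $[g,y]=r_0^{-1}r$ does not involve $X_0$. So $[g,y]=[\bar g,y]$ for $\bar g=g|_{X_1}\in T$, and $g\bar g^{-1}$ is central.

Now fix $\vH=\vW\gr$. Then $T(\vW)$ contains $T'=T(\vV[\vH])$ and is generated by $T(\vW)\cap T'\zeta$ and $T(\vW)\cap\Phi_1$. There are finitely many choices for the former by tameness, and for the latter because it is a verbal subgroup of $\Phi_1$.
\end{proof}

Let $\Gamma$ be the set of words $a\,y\,b\,t\,c$, where $a,b$ are words over $X_0\cup X_1$ and $c$ is a word over $X_1\cup\{y\}$ containing $y$. It is stable for $\vV$. Let $\lambda(aybtc)$ be the value of $a$ in $\Phi$. Inserting idempotents and cancelling, we see that $T(\vV)$ consists of the elements $\lambda(w)^{-1}\lambda(w')$, where $w,w'\in\Gamma$ and $w\approx w'$ holds in $\vV$.

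\begin{proposition}\label{tame}
If $\vV$ is Cross, then it is tame.
\end{proposition}

\begin{proof}
Put $T=T(\vV)$. Since $\vV$ is finitely based, there is $N$ such that its derivations within $\Gamma$ consist of steps $w=\phi(s)\to w'=\phi(s')$, where $s\approx s'$ holds in $\vV$ and has at most $N$ letters. For each letter $z$ of $s$, let $\psi(x_z)$ be the longest prefix of $\phi(z)$ without $y$ and $t$. Here $x_z$ is a new letter, taken from $X_1$ if this prefix is a word over $X_1$, and from $X_0$ otherwise. Put $\phi_0(z)=x_z\cdot\phi(z)|_{\{y,t\}}$. Then $\phi_0(s),\phi_0(s')\in\Gamma$, and the admissible map $\psi$ sends their $\lambda$-values to $\lambda(w),\lambda(w')$. Hence $T$ is generated, as a biverbal subgroup, by its elements in at most $N$ letters. Up to renaming there are finitely many of these.

Let $L$ be biverbal with $T\subseteq L\subseteq T\zeta$. Define $\vW$ within $\vV$ by the identities
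\[
ge_A\,y\,e_A\,t\,e_{By}\approx e_A\,y\,ge_A\,t\,e_{By}\qquad(g\in L\cap\zeta).
\]
They hold in $\vV\ap$ and in $\vV\gr$, and $L\subseteq T(\vW)$. Apply one of them to a word of $\Gamma$ under a substitution $\phi$. The modified factor does not contain $t$ and keeps its group value. So $\lambda$ changes only if the first $y$ lies in $\phi(y)$. In that case $\phi(e_{By})$ lies after $t$, so $\phi$ is admissible on $A$, and $\lambda$ is multiplied by the central element $\phi(g)^{\pm1}\in L$. Hence $T(\vW)=L$. As $\vV$ is small, there are finitely many $L$.
\end{proof}

\begin{lemma}\label{auto}
Suppose that in every finite group from $\vV$ the centre meets the last term of the lower central series trivially. Then $\vV$ is tame.
\end{lemma}

\begin{proof}
The group $\Phi$ is a subdirect product of subgroups of one finite group. So $\zeta\cap\gamma_c(\Phi)=1$ for some $c$. The maps erasing one letter are commuting idempotent admissible endomorphisms of the abelian group $\zeta$. Hence each $g\in\zeta$ is a product of elements $g_S$ of the biverbal subgroup it generates, where $g_S$ involves only letters of $S$ and vanishes when any one of them is erased. By Higman's lemma~\cite[Chapter~3]{Neumann}, $g_S\in\gamma_{|S|}(\Phi)$. So every biverbal subgroup of $\zeta$ is generated by its elements in fewer than $c$ letters. Thus there are finitely many such subgroups, all finitely generated. Verbal subgroups of $\Phi_1$ are finitely generated as such, and Lemma~\ref{split} completes the proof.
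\end{proof}

The hypothesis holds for finite groups that are nilpotent, are metabelian, or have abelian Sylow subgroups~\cite[Chapter~VI]{Huppert}.

\section{The variety $\vO$}\label{s:O}

The aperiodic case of the next statement is contained in~\cite[Section~4]{Gusev}, and we follow the plan of that proof.

\begin{proposition}\label{PO}
A variety $\vV\subseteq\vO$ of block groups with Cross aperiodic part is locally finite and small.
\end{proposition}

\begin{proof}
In $\vO$ every block can be written as a product of powers of distinct letters, so $\vV$ is locally finite. Its groups are abelian. Let $\vU\subseteq\vV$ be non-degenerate. Define $\vW$ within $\vV$ by the identities of $\vU$ in at most $N$ letters, which we call \emph{short}. It suffices to show that $\vW=\vU$ for some $N$ independent of $\vU$.

As in~\cite{Lee12,Lee13}, $\vU$ is defined within $\vO$ by identities of two kinds:
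\begin{itemize}
\item[(a)] identities with one multiple letter $x$;
\item[(b)] identities $x^ay^bw\approx y^bx^aw$ with $x,y$ multiple and $w=\prod t_ix^{e_i}y^{f_i}$.
\end{itemize}
Indeed, the restrictions of kind (a) of any identity make corresponding blocks rearrangements of each other, and its restrictions of kind (b) then sort the first occurrences.

Call a pair of corresponding blocks \emph{inert} if both are the same word $1$, $x^{\om+c}$, $y^{\om+d}$ or $x^{\om+c}y^{\om+d}$. An invertible substitution for a neighbouring simple letter makes $c=d=0$. An inert pair whose content lies in that of an adjacent inert pair can then be removed, together with a simple letter, giving an equivalent identity. In particular, an identity of kind (a) with boundedly many non-inert pairs is equivalent to a short one. Let $k$ be as in Lemma~\ref{excl}(a).

\smallskip\emph{Kind} (a). Let the identity be $u\approx v$, with blocks $u_i,v_i$. We may assume that all but $2k$ blocks on each side are empty or contain $x^\om$. If $v_i$ contains $x^\om$, then $\vU$ allows us to insert $x^\om$ into $u_i$. This insertion is an identity with at most $2k+1$ non-inert pairs, so $\vW$ allows it too. Hence we may assume that in all but $4k$ pairs both blocks are empty or both contain $x^\om$.

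Let $d_i$ be the difference of the lengths of $u_i$ and $v_i$. Restricting to $x$ and one simple letter, we see that $\vU$ satisfies $x^{\om+d}tx^\om\approx x^\om tx^{\om+d}$ for each partial sum $d$ of the $d_i$, hence for each $d=d_i$. These identities are short. Using them, we make all but one of the pairs containing $x^\om$ inert. At most $4k+1$ non-inert pairs remain, so $u\approx v$ holds in $\vW$.

\smallskip\emph{Kind} (b). We may assume that at most $4k+1$ pairs are not inert. Each run of inert pairs reduces to one pair or to an alternation of $x^\om$ and $y^\om$. If $\vW$ satisfies~\eqref{q}, an alternation of length at least 3 acquires a block $x^\om y^\om$ and reduces to one pair. If $\vW$ satisfies~\eqref{f}, an alternation of length at least 2 allows us to replace $x^a,y^b$ by the commuting words $x^{\om+a},y^{\om+b}$. If neither holds, then $\vV$ satisfies some $\delta_l$ by Lemma~\ref{excl}(b), and an alternation of length at least $l$ makes the identity true in $\vV$. In every case the identity holds in $\vW$ outright or is equivalent in $\vW$ to a short one.
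\end{proof}

\section{Varieties that exclude $\dE$}\label{s:left}

The number $d$ in the next proof corresponds to the depth of a letter introduced in~\cite{GV}.

\begin{proposition}\label{Pleft}
Let a variety $\vV$ of block groups satisfy~\eqref{one} and~\eqref{l}. If $\vV\ap$ and $\vV\gr$ are Cross, then $\vV$ has no infinite chain of subvarieties.
\end{proposition}

\begin{proof}
We work in the free monoid of a non-degenerate subvariety $\vW$. By~\eqref{l}, $e_Aw=e_Awe_A$, so $e_Ae_B$ is idempotent and equals $e_{A\cup B}$. A \emph{pattern} is a sequence $\pi=(B_0,y_1,B_1,\dots,y_k,B_k)$ of finite sets $B_0\subseteq\dots\subseteq B_k$ and distinct letters $y_i\notin B_i$. Put $G(\pi)=G(B_0)y_1G(B_1)\cdots y_kG(B_k)$.

\smallskip\noindent(P1) \emph{Any product $G(C_0)z_1\cdots z_lG(C_l)$, with letters $z_i$, lies in some $G(\pi)$, where either $k<l$, or $k=l$, $y_i=z_i$ and $B_i\supseteq C_i$.}

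Indeed, replace $C_i$ by $C_0\cup\dots\cup C_i$. If $z_i$ lies in $C_i$, or repeats an earlier $z_j$ and so equals $z_i^{\om+1}$, merge it with the neighbouring factors. Repeat.

\smallskip\noindent(P2) \emph{If $v,v'\in G(\pi)$, then $v'=\phi(v)h$, where $h\in G(B_k)$, $\phi(y_i)\in G(B_{i-1})y_i$ for all $i$, and $\phi$ fixes the other letters.}

Let $g_i,g_i'$ be the group factors of $v,v'$. Put $\phi(y_i)=\phi(g_{i-1})^{-1}g'_{i-1}y_i$ successively. This makes sense because $y_j\in B_{i-1}$ only for $j<i$, and $\phi$ maps $G(B_{i-1})$ into itself. Finally put $h=\phi(g_k)^{-1}g_k'$.

\smallskip\noindent(P3) \emph{Each class $K$ of the congruence defining $\vW\ap$ equals some $G(\pi)$.}

Every $G(\pi)$ lies in one class. Among the patterns with $G(\pi)\subseteq K$ take one with $k$ least and then with $\sum|B_i|$ greatest. Let $v\in G(\pi)$, and let $v'$ arise from a word representing $v$ by exchanging $w^\om$ and $w^{\om+1}$. By (P1), $v$ and $v'$ lie in a common $G(\pi')$. Write $v'=\phi(v)h$ by (P2) for $\pi'$. Since $v\in G(\pi)$, we get $v'\in G(C_0)y_1\cdots y_kG(C_k)$ with $C_i\supseteq B_i$. By (P1) and the choice of $\pi$, we have $v'\in G(\pi)$. This proves (P3), and we always choose $\pi$ in this way.

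\smallskip
Take a finite set $A$ and new letters $z_0,\dots,z_d$. Put $A_s=A\cup\{z_0,\dots,z_{s-1}\}$ and
\[
c_d=z_0e_{A_0}z_1e_{A_1}\cdots z_de_{A_d},\qquad R_d=z_0G(A_0)z_1G(A_1)\cdots z_dG(A_d).
\]
Let $T_d(\vW)$ consist of the group words $g\in G(A)$ such that $gR_d$ meets $e_AR_d$. By (P2) this is equivalent to $gR_d\subseteq e_AR_d$. The condition is preserved by substitutions and does not depend on $A$, so $T_d(\vW)$ is a verbal subgroup.

Let $M$ be a finite monoid generating $\vV\ap$ and let $d_0=|M|+1$. For $A=\varnothing$, the monoid $M$ satisfies $c_{d_0}\approx z_0^\om c_{d_0}$. Indeed, under any evaluation the descending idempotents satisfy $e_{A_s}=e_{A_{s+1}}$ for some $1\le s<d_0$. The prefix of $c_{d_0}$ ending with $e_{A_s}$ then takes the value of an element of $G(A_{s+1})$, which absorbs $z_0^\om$.

The data $\vW\ap$, $\vW\gr$ and $T_d(\vW)$, $d<d_0$, take finitely many values. So it suffices to show that $\vU=\vW$ if $\vU\subseteq\vW$ have the same data. Let $u\approx v$ hold in $\vU$. By (P3) we may assume that
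\[
u=g_0y_1g_1\cdots y_kg_k,\qquad v=g_0'y_1g_1'\cdots y_kg_k'
\]
have the same pattern $\pi$. Suppose that $i\le k$ and $g_j=g_j'$ for $j<i-1$. We transform $v$ in $\vW$ so that also $g_{i-1}=g'_{i-1}$. When this has been done for all $i$, cancellation in $\vU\gr=\vW\gr$ gives $g_k=g_k'$.

Let $r(j)>j$ be the least index with $y_j\in B_{r(j)}$, or $\infty$ if there is none. Put $m_0=i$ and $m_{s+1}=\max\{r(j)\mid i\le j\le m_s\}$. This sequence strictly increases; let $m_d$ be its last finite term. Put $A=B_{i-1}$ and define $\psi$ to fix $A$, with
\[
\psi(z_0)=y_i,\qquad \psi(z_s)=g'_{m_{s-1}}y_{m_{s-1}+1}\cdots g'_{m_s-1}y_{m_s}\quad(1\le s\le d).
\]
All letters of $\psi(A_s)$ lie in $B_{m_s}$. Hence $g'_{m_s}$ absorbs $\psi(e_{A_s})$, and $v=w\,g'_{i-1}\psi(c_d)g'_{m_d}w'$ for the appropriate prefix $w$ and suffix $w'$. If $d\ge d_0$, the same factorization with $d_0$ in place of $d$ shows that $\vW\ap$ allows us to replace $y_i$ by $y_i^{\om+1}$. This contradicts the minimality of $k$. So $d<d_0$.

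For $0\le s\le d$ choose $j_s$ with $i\le j_s\le m_s$ and $r(j_s)=m_{s+1}$. Then $j_0=i$ and $j_s>m_{s-1}$ for $s\ge1$. Restrict $u\approx v$ to $A$ and the letters $y_{j_s}$, rename the latter as $z_s$, and cancel the common prefix in $G(A)$. We find that $g_{i-1}R_d$ meets $g'_{i-1}R_d$ in $\vU$. So $g=g_{i-1}^{-1}g'_{i-1}$ lies in $T_d(\vU)=T_d(\vW)$, and $gc_d=e_Ac$ in $\vW$ for some $c\in R_d$. Therefore $v=w\,g_{i-1}\psi(c)g'_{m_d}w'$. This word has pattern $\pi$, as required.
\end{proof}

\section{Varieties that contain $\vE\vee\dE$}\label{s:sort}

This section is devoted to the following statement. Its proof removes inversions one at a time, as is done for aperiodic varieties in~\cite[Section~3]{GS}. The new task is to control the group elements between the letters.

\begin{proposition}\label{Psort}
Let a variety $\vV$ of block groups satisfy~\eqref{one}, and let $\vV\ap$ and $\vV\gr$ be Cross. Suppose that~\eqref{cS} holds if $\vF\vee\vQ\subseteq\vV$, and that all $\vV[\vH]$ are tame if $\vF\vee\dE\subseteq\vV$. Then there is no infinite chain of varieties between $\vE\vee\dE$ and $\vV$.
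\end{proposition}

For such a variety $\vW$, let $T_0(\vW)$ consist of the group words $g\in G(A)$ with $g\,t\,e_A\approx e_A\,t\,g$. This is a central verbal subgroup. Attach to $\vW$ the following data: $\vW\ap$, $\vW\gr$, $T_0(\vW)$, the identities of $\vW$ in at most $N$ letters, and $T(\vW)$ if $\vF\subseteq\vW$. The number $N$ depends only on $\vV$; it will be clear that a large enough value works. By Lemmas~\ref{groups} and~\ref{split} the data take finitely many values. We fix $\vU\subseteq\vW$ with the same data and prove that $\vU=\vW$.

By Lemma~\ref{excl}(c) we may assume that $\vW$ satisfies~\eqref{three} and~\eqref{four}. The passage to duals is needed only under~\eqref{f}, when neither $T(\vW)$ nor~\eqref{cS} will be used. These identities and~\eqref{one} move $x^\om$ to the left across any multiple letter. This gives the following rule.
\begin{equation}\tag{$*$}\label{star}
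\parbox{0.85\textwidth}{One may insert $x^\om$ at any position that has an occurrence of $x$ to its left, and another to its right in the same block.}
\end{equation}
The same is then true of $e_A$ if the condition holds for all $x\in A$. In particular, $e_Ae_Be_A=e_{A\cup B}$.

\subsection{Reduction to one block}

A \emph{context} is a sequence $(C_1,\dots,C_m)$ of finite sets of letters. In a given variety and context, write $s\equiv s'$ if
\[
s\,t_1e_{C_1}\cdots t_me_{C_m}\approx s'\,t_1r_1\cdots t_mr_m\quad\text{for some }r_j\in G(C_j),
\]
where the $t_j$ are new letters. Substitutions for the $t_j$ show the following.
\begin{itemize}
\item The relation $\equiv$ is a congruence.
\item If $\phi$ maps each $C_j$ to words over $C'_j$, then $s\equiv s'$ implies $\phi(s)\equiv\phi(s')$ in the context $(C'_j)$. In particular, letters outside $\con(ss')$ can be removed from the context.
\item Inserting a set into the context preserves $s\equiv s'$. A set contained in a neighbouring set can be removed without changing $\equiv$.
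\end{itemize}

Let $u\approx v$ hold in $\vU$. If $\vW$ satisfies~\eqref{f}, replace each occurrence of each multiple letter $x$ by $x^{\om+1}$. If $\vW$ satisfies~\eqref{q}, insert $x^\om$ into every block between those of the second and the last occurrence of $x$. Call a letter \emph{loose} in a block if it occurs there exactly once and does not occur earlier. By Lemma~\ref{EFQ}, corresponding blocks now have the same contents and the same loose letters. Loose letters exist only if $\vF\subseteq\vW$.

We make the blocks equal from left to right. Suppose that all blocks before $u_i$ and $v_i$ coincide. Let $O$ consist of the letters of $u_i$ that occur earlier. By~\eqref{star} we may replace $u_i,v_i$ by $a=e_Ou_i$ and $b=e_Ov_i$. Let $C_1,\dots,C_m$ be the intersections of $\con(a)$ with the contents of the later blocks. Restricting to $\con(a)$ and the later simple letters, and cancelling the common prefix in $G(O)$, we get $a\equiv b$ in $\vU$.

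It suffices to prove that $a\equiv b$ in $\vW$. Indeed, by~\eqref{star} we can insert $e_{C_j}$ at the start of the $j$th later block of $u$. We can then replace $a$ by $b$ at the cost of multiplying these blocks by $r_j$ on the left. This changes neither their contents nor their loose letters.

The context $(C_1,\dots,C_m)$ is now fixed. If~\eqref{q} holds, each non-loose letter of $a$ belongs to an initial segment of the sets $C_j$, and each loose letter to an interval of them.

\subsection{Elementary relations}

\begin{lemma}\label{elem}
Let $x,x'$ and all letters of $A$ be non-loose, let $y,z$ be loose, and let $g,h\in G(A)$. Each of the following relations holds in $\vW$ if it holds in $\vU$:
\begin{itemize}
\item[(E1)] $g\equiv e_A$;
\item[(E2)] $x^\om x'^\om\equiv e_{\{x,x'\}}$,\quad $yx^\om\equiv x^\om yx^\om$,\quad $x^\om y\equiv x^\om yx^\om$;
\item[(E3)] $gye_A\equiv e_Ayh$;
\item[(E4)] $e_Aygze_A\equiv gzg^{-1}yg$.
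\end{itemize}
\end{lemma}

\begin{proof}
(E1) If the relation holds with elements $r_j\in G(A\cap C_j)$, then $g=r_1\cdots r_m$ as group words. Keeping only one simple letter $t_j$ and inserting $e_A$ shows that $r_j\cdots r_m\in T_0$. So all $r_j$ lie in $T_0$. Conversely, such a factorization of $g$ gives the relation, since each $r_j$ can be moved to its block. Thus (E1) depends only on the group part and $T_0$.

(E2) Substituting $x\mapsto x^\om$ and $x'\mapsto x'^\om$, we may take $r_j=e_{C_j}$ in the first relation. This identity holds in $\vU\ap=\vW\ap$. Apply the same substitution to its derivation from $\vW$ and $x^\om\approx x^{\om+1}$. The steps $w^\om\leftrightarrow w^{\om+1}$ become valid in $\vW$, because $w$ becomes a product of $x^\om$ and $x'^\om$. So the identity holds in $\vW$.

All remaining relations involve a loose letter. So either~\eqref{q} holds in $\vW$, or $\vF\vee\vQ\subseteq\vV$. In the second case we fix $k$ such that $\vV$ satisfies $\sigma_k$, taking $k=4$ if possible; the groups are then abelian. Call a relation \emph{short} if it has boundedly many letters and a context of bounded length. Short relations are the same in $\vU$ and $\vW$.

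A context in two letters reduces to a single set or to an alternation of singletons. Under~\eqref{q} it has at most two sets. Without~\eqref{q}, an alternation of length at least $k$ gives $x^{\om+c}y\equiv yx^{\om+c}$ in $\vV$, since $yz\al_k\approx zy\al_k$. So the other two relations in (E2) are short or hold in $\vV$.

For (E3) and (E4), write $s\simeq s'$ if $s\equiv s'h'$ for some $h'\in G(A)$. It suffices to transfer the relations with $\simeq$ in place of $\equiv$. Indeed, suppose that $s\equiv s'$ in $\vU$ and $s\equiv s'h'$ in $\vW$. Erasing the loose letters gives $h'\equiv e_A$ in $\vU$, hence in $\vW$ by (E1). For $\simeq$, initial sets of the context that lie in $A$ can be dropped, by erasing the corresponding $t_j$.

(E3) Under~\eqref{q} the context reduces to one set $By$ with $B\subseteq A$. The relation $gye_A\simeq e_Aye_A$ then says that $g\in T$, when $B$ is placed in $X_1$ and $A\setminus B$ in $X_0$. Without~\eqref{q} we have $g=\prod x^{c_x}$. The relation holds for $g$ exactly when it holds for each factor, and these two-letter relations are short or hold in $\vV$.

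(E4) Denote the relation, with $\simeq$, by $\rho(g)$, and suppose that it holds in $\vU$. Interchanging $y$ and $z$ turns it into a relation equivalent to $\rho(g^{-1})$. Erasing $A$ gives $yz\equiv zy$ in $\vU$. The argument for (E1) then shows that $[y,z]\in T_0$. So commutators can be moved across any letter, and in both varieties $\rho(g)$ depends only on $g$ modulo commutators. Write $g=e_A\prod x^{c_x}$. We first reduce the context to bounded length.

Under~\eqref{q}, drop the initial sets without $y$ and $z$. Each later set that brings in neither $y$ nor $z$ for the first time lies in its predecessor. So at most two sets remain.

Suppose that~\eqref{q} fails. If some set contains both $y$ and $z$, or they alternate in at least $k$ sets, then $\rho(g)$ follows from $\sigma_k$. Otherwise $\vW$ satisfies $\tau_1$. This is part of~\eqref{cS} if $\sigma_4$ fails in $\vV$. If $k=4$, the alternation has length at most 3, so $\vU$ satisfies $yz\al_3\approx zy\al_3$ by Observation~\ref{exp}, and $\tau_1$ follows. Let $C_j$ be the first set containing $y$ or $z$, say $y$. If $x\in A$ lies in some $C_l$ with $l\ge j$, then $\tau_1$ gives $x^{\om+1}yx^\om\equiv x^\om yx^{\om+1}$. So erasing $x$ from $g$ yields an equivalent relation, and by~\eqref{star} we can then remove $x$ from $A$. After this, $A$ meets only initial sets, which we drop. There remains an alternation of length less than $k$.

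Now group the letters of $A$ into boundedly many classes, according to the sets of the context that contain them. For a class $K$ put $d=\gcd(n,c_x:x\in K)$ and choose $a_x$ with $\sum a_xc_x\equiv d\pmod n$. The substitutions
\[
x\mapsto x_K^{\om+a_x}\quad(x\in K)\qquad\text{and}\qquad x_K\mapsto e_K\prod_{x\in K}x^{c_x/d}
\]
show that $K$ can be replaced by one letter $x_K$ with exponent $d$. Thus $\rho(g)$ is equivalent to the same short relation in both varieties.
\end{proof}

\subsection{Sorting a block}

An \emph{event} is a loose letter $y$, or a symbol $x^+$ or $x^-$ for a non-loose letter $x$ of $a$. By~\eqref{one} and~\eqref{star} we can replace each occurrence of such an $x$ by $x^{\om+1}$. Place $x^+$ before its first occurrence in the block and $x^-$ after its last, and call $x$ \emph{active} between them. By~\eqref{star}, the part of the block between two consecutive events can be taken from $G(A)$, where $A$ is the set of active letters. Thus $a$ and $b$ are described by two orderings of the same events, with \emph{group factors} in between. We transform $a$ into $b$ using $\equiv$ in $\vW$, which keeps $a\equiv b$ true in $\vU$.

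Two adjustments will be used. Let $a=a'ga''$, where $g\in G(A)$ is a group factor. Restricting $a\equiv b$ to $A$ and applying (E1), we can replace $g$ by
\begin{equation}\label{adj1}
e_A(a'|_A)^{-1}\,b|_A\,(a''|_A)^{-1}.
\end{equation}
Let $a=a'gyha''$ and $b=b'yb''$, where $y$ is loose and $g,h\in G(A)$ are group factors. Restricting to $Ay$ and applying (E3), we can replace $g$ and $h$ by
\begin{equation}\label{adj2}
e_A(a'|_A)^{-1}\,b'|_A\quad\text{and}\quad e_A\,b''|_A\,(a''|_A)^{-1}.
\end{equation}

Suppose that two consecutive events of $a$ occur in the opposite order in $b$. Let $g\in G(A)$ be the factor between them. We show how to transpose them.

\smallskip\emph{Case} 1: the events are $x^+,x'^+$ or $x^-,x'^-$. Absorb $g$ into the neighbouring factor with the larger active set. The events can then be transposed without changing $a$.

\smallskip\emph{Case} 2: the events are $x^-$ and $x'^+$ in some order. Restrict to $x,x'$ and replace these letters by their $\om$-powers. One of $a,b$ becomes $x^\om x'^\om$, and the other becomes $x'^\om x^\om$ or $e_{\{x,x'\}}$. Multiplying by $x^\om$ on the left gives the first relation of (E2). Hence, by~\eqref{star},
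\[
e_{Bx}e_{Bx'}\equiv e_{Bxx'}\quad\text{in }\vW,\qquad\text{where }B=A\setminus\{x,x'\}.
\]
If $x^-$ comes first in $a$, absorb $g$ on the left and use this relation from left to right. If $x'^+$ comes first, adjust $g$ by~\eqref{adj1}. Here $a'$ does not contain $x'$, the word $a''$ does not contain $x$, and $b$ is a word without $x'$ followed by a word without $x$. So the new $g$ is $g_1e_Ag_2$, with $g_1$ over $Bx$ and $g_2$ over $Bx'$. Absorb $g_1,g_2$ into the neighbouring factors and use the relation from right to left.

\smallskip\emph{Case} 3: the events are $y$ and $x^+$ in some order. In the same way we get $yx^\om\equiv x^\om yx^\om$. Hence $e_Bye_{Bx}\equiv e_{Bx}ye_{Bx}$ in $\vW$, where $B=A\setminus\{x\}$. If $y$ comes first in $a$, absorb $g$ on the right and use this relation. If $x^+$ comes first, then after~\eqref{adj2} the group word $g$ does not involve $x$. Absorb it on the left and use the relation backwards. The events $y$ and $x^-$ are treated symmetrically, with the third relation of (E2).

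\smallskip\emph{Case} 4: the events are loose letters $y,z$, in this order in $a$. Apply~\eqref{adj2} at $y$ and then at $z$. After restriction to $A\cup\{y,z\}$ and multiplication by $e_A$ on both sides, $a$ and $b$ take the forms
\[
b_0g^{-1}\,y\,g\,z\,g^{-1}b_2\quad\text{and}\quad b_0\,z\,g^{-1}\,y\,b_2\qquad(b_0,b_2\in G(A)),
\]
where $g$ is the new middle factor. Cancellation gives (E4) in $\vU$, hence in $\vW$, and this relation transposes $y$ and $z$.

\smallskip
So we may assume that the events have the same order in $a$ and $b$. Let $g,g'\in G(A)$ be the leftmost group factors that differ, and consider the next event. If it is $x^+$, push $g'^{-1}g$ into the next factor. If it is $x^-$, then after~\eqref{adj1} the element $g'^{-1}g$ does not involve $x$, and we push it on as well. If it is a loose letter, then~\eqref{adj2} makes $g=g'$. After the last event the active set is empty. Hence $a\equiv b$ in $\vW$, and Proposition~\ref{Psort} is proved.\qed

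\section{Main result}\label{s:main}

\begin{theorem}\label{main}
A variety $\vV$ of block groups is Cross if and only if the following conditions hold.
\begin{itemize}
\item[(i)] $\vV$ excludes $\mathbf{Com}$, the $14$ almost Cross varieties of $\mathcal J$-trivial monoids, and the varieties $\vX_m$, $\vY_{m,p}$ and their duals, for all square-free $m\ge2$ and all primes $p$ dividing $m$.
\item[(ii)] The group part of $\vV$ is Cross.
\item[(iii)] If $\vW\in\{\vV,\overleftarrow\vV\}$ satisfies~\eqref{one} and contains $\vF\vee\dE$, then $\vW[\vH]$ is tame for every group variety $\vH\subseteq\vW$.
\end{itemize}
Condition \textup{(iii)} follows from \textup{(ii)} if each finite group in $\vV$ is nilpotent, is metabelian, or has abelian Sylow subgroups.
\end{theorem}

\begin{proof}
Subvarieties of a Cross variety are Cross, so necessity follows from Propositions~\ref{nonCross} and~\ref{tame}. The last statement is Lemma~\ref{auto}.

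Assume (i)--(iii). Then $\vV$ is periodic, and we may assume that it is non-degenerate. By Lemma~\ref{dich} and duality, either $\vV\subseteq\vO$ or $\vV$ satisfies~\eqref{one}. In both cases~\eqref{two} holds. So $\vV\ap$ consists of $\mathcal J$-trivial monoids and is Cross by~\cite{GLZ}. In particular, $\vV$ also excludes $\vX_1$. If $\vV$ satisfies~\eqref{one} and contains $\vF\vee\vQ$, then~\eqref{cS} holds by Lemmas~\ref{excl}(c) and~\ref{S}.

By compactness, there is a finitely based periodic variety $\widehat\vV\supseteq\vV$ with the same aperiodic part and the same group part. It consists of block groups. Adding finitely many identities of $\vV$, we arrange that $\widehat\vV\subseteq\vO$ or that $\widehat\vV$ satisfies~\eqref{one}. In the latter case we also arrange~\eqref{cS} if $\vF\vee\vQ\subseteq\vV$, and $T(\widehat\vV[\vH])=T(\vV[\vH])$ for all $\vH$ if $\vF\vee\dE\subseteq\vV$. This is possible because there are finitely many $\vH$ and each $T(\vV[\vH])$ is finitely generated.

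If $\widehat\vV\subseteq\vO$, it is locally finite and small by Proposition~\ref{PO}. Otherwise it is locally finite by Lemma~\ref{groups}, and each non-degenerate subvariety satisfies~\eqref{l}, satisfies~\eqref{r}, or contains $\vE\vee\dE$. Note that~\eqref{one} and~\eqref{r} imply the dual of~\eqref{one}. By Proposition~\ref{Pleft}, its dual and Proposition~\ref{Psort}, none of these three families contains an infinite chain. Lemma~\ref{chain} now shows that $\vV$ is Cross.
\end{proof}

Below we use the following special case of~\cite[Corollary~2.9]{GLZ}. An aperiodic variety with commuting idempotents that satisfies~\eqref{one} and~\eqref{three} is Cross if it also satisfies~\eqref{q} or some identity $yz\al_k\approx zy\al_k$. By Lemma~\ref{ids}, the aperiodic parts of $\vX_m$ $(m\ge2)$ and $\vY_{m,p}$ are therefore Cross. Their groups are abelian of exponent dividing $m$.

\begin{corollary}\label{list}
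The almost Cross varieties of block groups with nilpotent subgroups are precisely the varieties in Theorem~\textup{\ref{main}(i)}. Those with commuting idempotents are $\mathbf{Com}$, the nine varieties of~\textup{\cite{Gusev}}, and the varieties $\vX_m$, $\vY_{m,p}$ and their duals. The $\vY_{m,p}$ are pairwise distinct finitely generated limit varieties.
\end{corollary}

\begin{proof}
A periodic variety of nilpotent groups is Cross~\cite{Neumann}. So a variety in our class is Cross exactly when (i) holds, and it remains to check that no new variety on the list contains another member of the list.

The varieties $\vX_m$ and $\vY_{m,p}$ are periodic and have Cross aperiodic parts. They satisfy~\eqref{one}, which fails in their duals because it fails in $\overleftarrow\vF$. By Lemma~\ref{ids}, $\sigma_5$ holds in each $\vY_{m,p}$ and in no $\vX_{m'}$, while $\tau_1$ holds in each $\vX_m$ and in no $\vY_{m',p'}$.

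Suppose that a variety with parameter $m$ contains one with parameter $m'$. Then $\Omega_{4,m'}$ is stable under $x^m\approx x^{2m}$, so $m'$ divides $m$. It is also stable under $\sigma_4(x^p)$ for each prime $p$ dividing $m$, so each such $p$ divides $m'$. Hence $m=m'$. Finally, $\tau_p$ holds in $\vY_{m,p}$ and fails in $\vY_{m,p'}$ for $p'\ne p$. The last claim follows from Proposition~\ref{nonCross}.
\end{proof}

Our last example was suggested by Bryant's finite pointed group without a finite basis of laws~\cite{Bryant}.

\begin{proposition}
There is a non-Cross variety of monoids with commuting idempotents that satisfies conditions \textup{(i)} and \textup{(ii)} of Theorem~\textup{\ref{main}}.
\end{proposition}

\begin{proof}
Let $G=GL_2(3)$ and $n=24$. Define $\vV$ by~\eqref{one}, \eqref{three}, \eqref{q}, $x^\om y^\om\approx y^\om x^\om$ and the identities $ge_{\con(g)}\approx e_{\con(g)}$ for the laws $g$ of $G$. Then $\vV\gr$ is generated by $G$, the variety $\vV\ap$ is Cross, and $\vV$ contains $\vF\vee\dE$ but not $\vQ$. So (i) and (ii) hold. Each defining identity modifies only a factor in which every letter is repeated, and keeps its group value. In a word of $\Gamma$ such a factor contains neither $t$ nor the first $y$. So $\lambda$ is preserved and $T(\vV)=1$. By Proposition~\ref{tame}, it suffices to find an infinite chain of biverbal subgroups of $\zeta$.

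Let $H=SL_2(3)$ and let $Q=H'$ be its quaternion subgroup, so that $G/Q\cong S_3$. Put $\varepsilon(x)=0$ for $x\in H$ and $\varepsilon(x)=1$ otherwise. For $a,b\in X_1$ and $x_i\in X_0$ define
\[
q=[a^2,b^2],\qquad w_k=[a^2,x_1,\dots,x_k],\qquad g_k=[q,w_k,q].
\]
Under any evaluation in $G$ we have $q\in Q$ and $w_k\in H$. Moreover, $w_k\notin Q$ exactly when $a^2\notin Q$ and all $x_i\notin H$. An element of $H\setminus Q$ permutes the three non-trivial elements of $Q/\{\pm1\}$ cyclically. Hence
\[
g_k=(-1)^{\eta(a,b)\varepsilon(x_1)\cdots\varepsilon(x_k)},
\]
where $\eta(a,b)=1$ if $a^2\notin Q$ and $q\ne\pm1$, and $\eta(a,b)=0$ otherwise. In particular $g_k\in\zeta$.

Send $a,b$ to two elements of order 3 generating $H$, so that $\eta(a,b)=1$. Fix $s\in G\setminus H$, send $x_i$ to $s^{v_i}$ for $v\in\{0,1\}^{k+1}$, and send all other letters to 1. The values of $\Phi_1$ do not depend on $v$, and $\varepsilon$ is a homomorphism onto $\mathbb F_2$. So each element of the biverbal subgroup generated by $g_1,\dots,g_k$ takes the value $(-1)^{f(v)}$ for a polynomial $f$ over $\mathbb F_2$ of degree at most $k$. But $g_{k+1}$ gives $f=v_1\cdots v_{k+1}$. These subgroups therefore form a strictly increasing chain.
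\end{proof}

Thus condition (iii) cannot be omitted. We have not determined all Cross group varieties for which it holds automatically.

\end{document}
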